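\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introA}{Theorem \ref{thm:hard}}
\newtheorem*{introB}{Theorem \ref{thm:basis}}
\newtheorem*{introC}{Theorem \ref{thm:nogo}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\QSym}{\mathsf{QSym}}
\newcommand{\NSym}{\mathsf{NSym}}
\newcommand{\imm}{\mathfrak{S}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Set}{\operatorname{Set}}
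\newcommand{\id}{\mathrm{id}}

\title{Antipodes and positivity for Schur-like bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer, in the negative, the problem of Benedetti and Sagan of finding a cancellation-free formula for the antipode of the noncommutative symmetric functions in the immaculate basis. The coefficients are $\GapP$-complete, already for square shapes, so no such formula exists unless the polynomial hierarchy collapses. For partitions with a bounded Durfee square, the coefficients can be computed in polynomial time. We then ask which properties of the Schur functions can be retained by some basis of the quasisymmetric functions. Using Lyndon compositions and plethysm, we construct an integral basis that contains the Schur functions, is fundamental positive, and has nonnegative structure constants for both the product and the coproduct. Its dual lifts the Schur functions to the noncommutative symmetric functions and has positive Pieri rules. We also show that no basis containing the Schur functions retains the sign rule for the antipode or the positivity of the Kronecker product.
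\end{abstract}

\maketitle

\section{Introduction}

The Schur functions are compatible with every basic operation on symmetric functions. Their products, coproducts, plethysms, and Kronecker products are Schur positive, and the antipode acts on them by $S(s_\lambda)=(-1)^{|\lambda|}s_{\lambda'}$. Much work on the dual Hopf algebras $\QSym$ and $\NSym$ has been directed at finding bases that behave in the same way. The resulting \emph{Schur-like} bases include the (Young) quasisymmetric Schur functions \cite{HLMW,LMW}, the immaculate and dual immaculate functions \cite{BBSSZ}, and the shin and extended Schur functions \cite{AS,CFLSX}. Each of these has a tableau model, and each has negative structure constants for the product or the coproduct. Negative structure constants also occur for the lexical functions, a cyclic analogue of the immaculate functions recently introduced by Campbell and Daugherty \cite{CD}.

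The antipode has been especially resistant. Benedetti and Sagan \cite{BS} used sign-reversing involutions to expand $S(\imm_\alpha)$ in the immaculate basis, without cancellation, when $\alpha$ is a hook or has two rows. They left the general case open. Campbell \cite{Cam} found cancellation-free expansions in the ribbon basis for rectangles and some related shapes, and this was extended by Allen and Mason \cite{AM}. The general problem is recorded as open in \cite{CD}, where it is part of the motivation for the lexical basis. For the Schur functions themselves, a sign-reversing involution was recently found by Cho, Hwang, and Lee \cite{CHL}.

This paper has three main results. The first settles the antipode problem for the immaculate basis. Write $S(\imm_\alpha)=\sum_\beta a_{\alpha,\beta}\imm_\beta$, and recall that $\GapP$ is the class of differences of two $\SP$ functions.

\begin{introA}
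For every $\Gamma\in\GapP$, there is a polynomial-time algorithm that takes an input $x$ and produces an integer $N$ and a composition $\beta\vDash N^2$ with
\[a_{(N^N),\beta}=\Gamma(x).\]
\end{introA}

It follows that, unless the polynomial hierarchy collapses, the numbers $|a_{\alpha,\beta}|$ do not count any family of objects that can be recognized in polynomial time (Corollary \ref{cor:noformula}). This happens already for squares, although $S(s_{(N^N)})=\pm s_{(N^N)}$ and the ribbon expansion is known. In the other direction, we compute $a_{\lambda,\beta}$ in polynomial time for partitions $\lambda$ with a bounded Durfee square (Theorem \ref{thm:durfee}), a class that includes hooks and two-row partitions. The use of $\SP$ to formalize combinatorial interpretations is surveyed by Pak \cite{Pak}. The passage from $\GapP$-completeness to a collapse follows the work of Ikenmeyer, Pak, and Panova \cite{IPP} on characters of the symmetric group.

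The negative structure constants mentioned above might suggest that a basis of $\QSym$ cannot contain the Schur functions and be positive for both the product and the coproduct. Our second result constructs such a basis; to our knowledge it is the first. Through its Lyndon factorization, a composition $\alpha$ corresponds to a family of partitions $\alpha^w$, indexed by the set $\W$ of Lyndon compositions whose parts have greatest common divisor $1$. We write $c^\nu_{\lambda,\mu}$ for the Littlewood--Richardson coefficients.

\begin{introB}
The dual Lyndon--Schur functions $\B^*_\alpha$ form a $\Z$-basis of $\QSym_\Z$ with the following properties.
\begin{enumerate}
\item $\B^*_\lambda=s_\lambda$ for every partition $\lambda$.
\item $\B^*_\alpha\B^*_\beta=\sum_\gamma\big(\prod_{w\in\W}c^{\gamma^w}_{\alpha^w,\beta^w}\big)\B^*_\gamma$.
\item $\Delta\B^*_\gamma=\sum_{\alpha,\beta}d^\gamma_{\alpha,\beta}\,\B^*_\alpha\otimes\B^*_\beta$ for integers $d^\gamma_{\alpha,\beta}\ge\prod_{w\in\W}c^{\gamma^w}_{\alpha^w,\beta^w}\ge0$.
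\item Every plethysm $s_\lambda[\B^*_\alpha]$ expands positively in this basis.
\item Every $\B^*_\alpha$ expands positively in the fundamental basis.
\end{enumerate}
\end{introB}

The construction starts from Hazewinkel's polynomial generators for $\QSym$ over the integers \cite{Haz}, which already give properties (1), (2), and (4). The new step is a recursive correction of these generators that makes the coproduct positive.

Our third result shows that the two remaining properties of the Schur functions cannot be added to this list.

\begin{introC}
Consider any homogeneous basis of $\QSym$ that contains the Schur functions.
\begin{enumerate}
\item For every even $n\ge4$, the matrix of $(-1)^nS$ on $\QSym_n$ has a negative diagonal entry.
\item For every $n\ge3$, the dual basis of $\NSym_n$ has a negative structure constant for the internal product.
\end{enumerate}
\end{introC}

Section \ref{sec:prelim} collects notation and background. In Section \ref{sec:antipode}, we identify certain antipode coefficients with signed counts of permutations whose partial sums are bounded, and we use these counts to simulate Boolean circuits. We close that section with the algorithm for small Durfee squares. In Section \ref{sec:basis}, we define the Lyndon--Schur functions and their duals and prove their positivity properties. Section \ref{sec:nogo} contains the two obstructions and some open questions.

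\section{Preliminaries}\label{sec:prelim}

We follow \cite{Mac} for symmetric functions and \cite{GKLLRT,LMW} for $\QSym$ and $\NSym$. Algebras are over $\mathbb{Q}$, and a subscript $\Z$ denotes the integer span of the monomial basis. We write $[k]=\{1,\ldots,k\}$. A composition $\alpha\vDash n$ has $\ell(\alpha)$ parts, and $\Set(\alpha)\subseteq[n-1]$ is its set of proper partial sums. In a list of parts, $N^k$ stands for $k$ parts equal to $N$. The \emph{Durfee square} of a partition $\lambda$ has side $\max\{i:\lambda_i\ge i\}$.

The monomial and fundamental bases of $\QSym$ are
\[M_\alpha=\sum_{i_1<\cdots<i_{\ell(\alpha)}}x_{i_1}^{\alpha_1}\cdots x_{i_{\ell(\alpha)}}^{\alpha_{\ell(\alpha)}}\qquad\text{and}\qquad F_\alpha=\sum_{\Set(\beta)\supseteq\Set(\alpha)}M_\beta,\]
where $\beta$ has the same size as $\alpha$. The coproduct $\Delta M_\gamma$ is the sum of $M_\alpha\otimes M_\beta$ over all ways to write $\gamma$ as a concatenation $\alpha\cdot\beta$. For $\alpha\vDash n$, the antipode is
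\begin{equation}\label{eq:SF}
S(F_\alpha)=(-1)^nF_{\alpha^t},\qquad\text{where}\qquad\Set(\alpha^t)=\{n-i:i\in[n-1]\setminus\Set(\alpha)\}.
\end{equation}

The dual Hopf algebra $\NSym$ is freely generated by $H_1,H_2,\ldots$. Its complete basis $H_\alpha$ and ribbon basis $R_\alpha$ are dual to $M_\alpha$ and $F_\alpha$. Its antipode is the anti-homomorphism with $S(H_r)=(-1)^rE_r$, where $E_r=R_{(1^r)}$. We set $H_0=E_0=1$ and $H_r=E_r=0$ for $r<0$. For $\gamma\vDash n$,
\begin{equation}\label{eq:ER}
E_{\gamma_1}E_{\gamma_2}\cdots E_{\gamma_{\ell(\gamma)}}=\sum_{\Set(\delta)\supseteq[n-1]\setminus\Set(\gamma)}R_\delta.
\end{equation}
The algebra map $\chi\colon\NSym\to\Sym$ with $\chi(H_r)=h_r$ is adjoint to the inclusion $\Sym\subseteq\QSym$. A basis $\{b_\alpha\}$ of $\NSym$, or its dual, is called \emph{Schur-like} if $\chi(b_\lambda)=s_\lambda$ for all partitions $\lambda$.

We need two facts about the immaculate basis, both from \cite{BBSSZ}. The first is the Jacobi--Trudi formula: if $\alpha$ has $k$ parts, then
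\begin{equation}\label{eq:JT}
\imm_\alpha=\sum_{\sigma\in S_k}\sgn(\sigma)\,H_{\alpha_1+\sigma(1)-1}H_{\alpha_2+\sigma(2)-2}\cdots H_{\alpha_k+\sigma(k)-k}.
\end{equation}
For the second, a \emph{standard immaculate tableau} of shape $\beta\vDash n$ has $\beta_j$ cells in the $j$th row from the bottom, and is filled with $1,\ldots,n$ so that the rows and the first column increase. It has a \emph{descent} at $i$ if $i+1$ lies in a strictly higher row than $i$. The coefficient of $F_\delta$ in the dual immaculate function $\imm^*_\beta$ is the number of these tableaux with descent set $\Set(\delta)$.

Finally, we recall some complexity theory; see \cite{FFK,IPP}. A function is in $\SP$ if its value at $x$ counts the strings, of length bounded by a polynomial in the length of $x$, that pass a polynomial-time test depending on $x$. The class $\mathsf{C_{=}P}$ consists of the zero sets of $\GapP$ functions, and $\mathsf{PP}$ consists of the sets on which such functions are positive. Integers in an input are always written in unary, so that a composition of $n$ has length proportional to $n$.

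A cancellation-free formula expresses each coefficient as a sign times the number of objects in some combinatorial family. We require only that the objects have polynomial size and be recognizable in polynomial time. Thus, a \emph{cancellation-free formula} for the numbers $a_{\alpha,\beta}$ would place $(\alpha,\beta)\mapsto|a_{\alpha,\beta}|$ in $\SP$. This covers the usual tableau rules, as well as the fixed points of any polynomial-time sign-reversing involution on such a family.

\section{Antipodes of immaculate functions}\label{sec:antipode}

For a composition $\beta$ with $l$ parts, a \emph{chain} of shape $\beta$ in $[k]$ is a sequence $(A_1,\ldots,A_l)$ of subsets of $[k]$ such that
\[|A_j|=\beta_j\quad\text{for all }j\qquad\text{and}\qquad\max A_1\ge\max A_2\ge\cdots\ge\max A_l.\]
Its \emph{content} is the vector $\gamma\in\Z^k$ in which $\gamma_i$ is the number of sets containing $i$. Let $C_\beta(\gamma)$ be the number of chains of shape $\beta$ and content $\gamma$. Up to reversing the alphabet, chains are the row-strict immaculate tableaux of \cite{NSWVW}.

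\begin{lemma}\label{lem:signed}
If $\alpha,\beta\vDash n$ and $\ell(\alpha)=k$, then
\[a_{\alpha,\beta}=(-1)^n\sum_{\sigma\in S_k}\sgn(\sigma)\,C_\beta(\alpha+\sigma-\id).\]
In particular, $(\alpha,\beta)\mapsto a_{\alpha,\beta}$ is in $\GapP$.
\end{lemma}

\begin{proof}
After applying $S$ to \eqref{eq:JT}, it suffices to show that $\langle E_{\gamma_k}\cdots E_{\gamma_1},\imm^*_\beta\rangle=C_\beta(\gamma)$ for $\gamma\in\Z^k$ with sum $n$. Both sides vanish if $\gamma$ has a negative entry. Otherwise, cut $[n]$ into consecutive intervals $I_k,\ldots,I_1$, in this order, with $|I_i|=\gamma_i$. By \eqref{eq:ER}, the left side counts the standard immaculate tableaux of shape $\beta$ in which the entries of each interval occupy successively higher rows.

Replace each entry in $I_i$ by $i$. The rows become strictly decreasing and the first column becomes weakly decreasing, so the rows form a chain of content $\gamma$. To invert this map, write each set of a chain as a decreasing row. Then number the copies of $k$ from bottom to top, followed by the copies of $k-1$, and so on.
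\end{proof}

\subsection{Permutations with bounded partial sums}

For $\sigma\in S_k$ and $0\le i\le k$, put
\[g_i(\sigma)=\sum_{j\le i}(\sigma(j)-j).\]
These numbers are nonnegative, and $g_0(\sigma)=g_k(\sigma)=0$. For $f\in\Z^{k-1}$, let $P(f)$ be the sum of $\sgn(\sigma)$ over all $\sigma\in S_k$ with $g_i(\sigma)\le f_i$ for every $i\in[k-1]$.

\begin{proposition}\label{prop:embed}
Let $\alpha\vDash n$ have $k$ parts, let $f\in\Z^{k-1}$, and set $f_0=f_k=0$. Suppose that
\begin{equation}\label{eq:room}
0\le f_{v-1}\le\alpha_v-(k-v+1)\qquad\text{for all }v\in[k].
\end{equation}
Put $b_v=\alpha_v-(k-v+1)-f_{v-1}+f_v$ and
\[\beta=(1^{b_k},\,k,\,1^{b_{k-1}},\,k-1,\,\ldots,\,1^{b_2},\,2,\,1^{b_1},\,1).\]
Then $\beta\vDash n$ and $a_{\alpha,\beta}=(-1)^nP(f)$.
\end{proposition}

\begin{proof}
By \eqref{eq:room}, we have $b_v\ge f_v\ge0$. Write $\alpha_{\ge v}=\alpha_v+\cdots+\alpha_k$. Summing the definition of the $b_u$ gives
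\begin{equation}\label{eq:telescope}
\sum_{u=v}^k b_u+\sum_{u=v}^k(u-v+1)=\alpha_{\ge v}-f_{v-1},
\end{equation}
and the case $v=1$ shows that $\beta\vDash n$.

Fix $\sigma\in S_k$. A chain has content $\alpha+\sigma-\id$ if and only if, for each $v$, exactly $\alpha_{\ge v}-g_{v-1}(\sigma)$ of its entries are at least $v$. Take such a chain of shape $\beta$, and let $U_v$ be the set belonging to the part $v$ that follows $1^{b_v}$.

We claim that $U_v=[v]$ for all $v$. This is clear for $v=k$. For $u\ge v$, the set $U_u$ has at least $u-v+1$ elements that are at least $v$. Also, the entry of every singleton preceding $U_v$ is at least $\max U_v\ge v$. By \eqref{eq:telescope}, the sets up to and including $U_v$ therefore contain at least $\alpha_{\ge v}-f_{v-1}$ entries that are at least $v$. Now suppose $\max U_v>v$ for some $v<k$. Then $U_v$ and the $b_v$ singletons between $U_{v+1}$ and $U_v$ each supply another entry that is at least $v+1$. The total number of such entries is at least
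\[\alpha_{\ge v+1}-f_v+b_v+1>\alpha_{\ge v+1},\]
contradicting $g_v(\sigma)\ge0$. This proves the claim.

The chains of shape $\beta$ with $U_v=[v]$ for all $v$ are easy to list. The first $b_k$ singletons equal $\{k\}$. For $v<k$, the singletons between $U_{v+1}$ and $U_v$ consist of $t_v$ copies of $\{v+1\}$ followed by copies of $\{v\}$, where $0\le t_v\le b_v$ is arbitrary. Such a chain has exactly $\alpha_{\ge v+1}-f_v+t_v$ entries that are at least $v+1$. So it has the required content exactly when $t_v=f_v-g_v(\sigma)$ for all $v<k$. The inequality $f_v-g_v(\sigma)\le b_v$ always holds. Hence $C_\beta(\alpha+\sigma-\id)$ is $1$ if $g_v(\sigma)\le f_v$ for all $v$, and is $0$ otherwise. The result follows from Lemma \ref{lem:signed}.
\end{proof}

\begin{example}\label{ex:small}
For $k=2$, we have $P(0)=1$ and $P(1)=0$. With $\alpha=(2,2)$, this gives $a_{22,121}=1$ and $a_{22,211}=0$, in agreement with
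\[S(\imm_{22})=R_{121}-R_{211}=\imm_{22}+\imm_{121}.\]
For $k=3$, the permutations contributing to $P(1,1)$ are $123$, $213$, and $132$, so $P(1,1)=-1$. Thus $\imm_{131211}$ has coefficient $1$ in $S(\imm_{333})$.
\end{example}

It is useful to allow equalities as well. For $J\subseteq[k-1]$, let $P_J(f)$ be the sum of $\sgn(\sigma)$ over all $\sigma\in S_k$ with $g_i(\sigma)\le f_i$ for $i\in J$ and $g_i(\sigma)=f_i$ for $i\in[k-1]\setminus J$.

\begin{lemma}\label{lem:equalities}
Given $J$, $f$, and a sign $\eta=\pm1$, one can compute in polynomial time a vector $f'$ of nonnegative integers with $P(f')=\eta P_J(f)$.
\end{lemma}

\begin{proof}
Put $y_i=z_{i+1}/z_i$. The Vandermonde determinant gives
\[\sum_{\sigma\in S_k}\sgn(\sigma)\prod_{i=1}^{k-1}y_i^{g_i(\sigma)}=\sum_{\sigma\in S_k}\sgn(\sigma)\prod_{j=1}^kz_j^{j-\sigma(j)}=\prod_{i<j}(1-z_j/z_i).\]
Dividing by $\prod_{i\in J}(1-y_i)$ produces $\sum_fP_J(f)y^f$. Up to an explicit monomial factor, this series is therefore the homogeneous polynomial
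\[D_J=\prod(z_i-z_j),\]
where the product is over all pairs $i<j$ other than the pairs $(i,i+1)$ with $i\in J$. The $y^f$ with $f\in\Z^{k-1}$ are exactly the Laurent monomials of degree zero in the $z_i$. So the numbers $P_J(f)$ are exactly the coefficients of $D_J$ at the Laurent monomials of degree $\deg D_J$, under an explicit correspondence.

For each $i\in[k-1]\setminus J$, insert a new variable between $z_i$ and $z_{i+1}$. Let $D$ be the product of the differences of all nonadjacent pairs in the longer list, so that the coefficients of $D$ are values of $P$. The factors of $D$ that involve only old variables are those of $D_J$. Take the leading coefficient of $D$ with respect to the first new variable, then the second, and so on. Each step deletes the factors containing that variable and contributes a known sign. Hence $P_J(f)=\pm P(f'')$ for a computable sign and a computable vector $f''$ with polynomially bounded entries.

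If $f''$ has a negative entry, then $P(f'')=0$ and we take $f'=(1)$. Otherwise, it remains to adjust the sign. The condition $g_i(\sigma)\le0$ says that $\sigma$ preserves $[i]$, so
\begin{equation}\label{eq:concat}
P(f^{(1)},0,f^{(2)})=P(f^{(1)})P(f^{(2)})
\end{equation}
for any two, possibly empty, vectors. By Example \ref{ex:small}, one of $f''$ and $(f'',0,1,1)$ serves as $f'$.
\end{proof}

\subsection{Simulating circuits}

A \emph{network} $G$ is a loopless multigraph without isolated vertices, together with a reference orientation, positive integer weights $w_e$ on the edges, and nonnegative integer demands $d_v$ on the vertices, such that $\sum_vd_v=\sum_ew_e$. An orientation is \emph{valid} if the edges pointing to $v$ have total weight $d_v$ for every $v$. Let $\Omega(G)$ be the sum, over all valid orientations, of $(-1)^r$, where $r$ is the number of edges that disagree with the reference orientation. With unit weights, these are the coefficients of the graph polynomial studied by Alon and Tarsi \cite{AT}.

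\begin{lemma}\label{lem:network}
Given a network $G$, one can compute in polynomial time $J$, $f$, and $\eta=\pm1$ with $\Omega(G)=\eta P_J(f)$.
\end{lemma}

\begin{proof}
Number the edges $1,\ldots,m$, and put $Q=1+\sum_ew_e$ and $k=Q(m+1)$. Assign to the edge $e$ the two numbers $Qe$ and $Qe+w_e$. These $2m$ numbers are distinct elements of $[k]$. Cut the positions $1,\ldots,k$ into consecutive blocks, with one block of length $1$ for each unassigned number and one block of length $\deg(v)$ for each vertex $v$. We impose the following conditions on a permutation $\sigma\in S_k$, written in one-line notation.
\begin{itemize}
\item The block of an unassigned number contains that number.
\item If the edges at $v$ are $e_1<\cdots<e_r$, then the entries in the block of $v$ sum to $Q(e_1+\cdots+e_r)+d_v$. For $1\le i<r$, the first $i$ of these entries sum to less than $Q(e_1+\cdots+e_i+1)$.
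\end{itemize}
The prescribed block sums add up to $1+\cdots+k$. So these conditions fix the partial sums of $\sigma$ at the ends of blocks and bound the other partial sums from above. The signed number of permutations satisfying them is thus of the form $P_J(f)$.

Let $\sigma$ satisfy the conditions. Write the entries in the block of $v$ as $Qc_i+\rho_i$, where $c_i\in[m]$ and $\rho_i\in\{0,w_{c_i}\}$. Both $\sum_i\rho_i$ and $d_v$ lie in $[0,Q)$. It follows that $\sum_i\rho_i=d_v$, and that the numbers $T_i=\sum_{j\le i}(c_j-e_j)$ satisfy $T_i\le0$ and $T_r=0$. Summation by parts gives
\[\sum_{i=1}^rc_i^2-\sum_{i=1}^re_i^2=\sum_{i=1}^r(c_i-e_i)^2-2\sum_{i=1}^{r-1}(e_{i+1}-e_i)T_i\ \ge\ \sum_{i=1}^r(c_i-e_i)^2.\]
Now sum over all vertices. The left sides add up to zero, because every edge occurs twice among the $c_i$ and twice among the $e_i$. Therefore $c_i=e_i$ in every block.

So the block of $v$ contains one number from each edge at $v$, in increasing order. Orient each edge toward the endpoint whose block contains its larger number. The equations $\sum_i\rho_i=d_v$ say that this orientation is valid. Conversely, every orientation determines a permutation in this way, and the permutation of a valid orientation satisfies the conditions. Reversing one edge changes the permutation by a transposition. Thus $\Omega(G)=\eta P_J(f)$, where $\eta$ is the sign of the permutation determined by the reference orientation.
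\end{proof}

\begin{lemma}\label{lem:circuit}
For every $\Gamma\in\GapP$, one can compute from $x$, in polynomial time, a network $G$ with $\Omega(G)=\Gamma(x)$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_0-\Gamma_1$ with $\Gamma_0,\Gamma_1\in\SP$. The standard simulation of a polynomial-time test gives a circuit of NAND gates, with a distinguished input $\xi_0$, that accepts exactly $\Gamma_0(x)$ inputs with $\xi_0=0$ and exactly $\Gamma_1(x)$ inputs with $\xi_0=1$. We may assume that every input feeds some gate.

For each gate, with inputs $\xi,\xi'$ and output $\xi''$, introduce a new variable $\tau$ and the equation
\[\xi+\xi'+2\xi''+\tau=3.\]
Over $\{0,1\}$, this equation has a solution $\tau$ exactly when $\xi''$ is the NAND of $\xi$ and $\xi'$, and the solution is then unique. Add the equation saying that the output of the circuit is $1$, and multiply all equations by $2$. Letting $\xi$ now denote the vector of all variables, we obtain a system $A\xi=b$ with
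\[\Gamma(x)=\sum_{\xi\text{ a $0/1$ vector},\ A\xi=b}(-1)^{\xi_0}.\]
The entries of $A$ are bounded, even, and nonnegative. Each column sum $A_j=\sum_iA_{ij}$ is positive, and each $b_i$ is at most the sum of row $i$.

The network has a vertex for each equation $i$, a vertex for each variable $j$, and one more vertex $\infty$. Their demands are $b_i$, $A_j$, and $\sum_jA_j-\sum_ib_i$, respectively. Join $j$ to $i$ by an edge of weight $A_{ij}$ whenever $A_{ij}>0$, and join $j$ to $\infty$ by an edge of weight $A_j$. Where necessary, split one edge from $j$ to an equation into two parallel edges of half the weight, so that the vertex of $\xi_0$ has odd degree and every other variable vertex has even degree. The demands and the weights both sum to $2\sum_jA_j$.

The demand at a variable vertex $j$ can be met in exactly two ways. Either all edges at $j$ except the one to $\infty$ point to $j$, which we record as $\xi_j=0$, or only the edge to $\infty$ points to $j$, which we record as $\xi_j=1$. Every edge meets exactly one variable vertex, so each $0/1$ vector $\xi$ determines an orientation. The demands at the equation vertices say that $A\xi=b$, and the demand at $\infty$ then holds automatically. Take the orientation of $\xi=0$ as the reference. The orientation of $\xi$ has sign $(-1)^{\sum_j\deg(j)\xi_j}=(-1)^{\xi_0}$, so $\Omega(G)=\Gamma(x)$.
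\end{proof}

\begin{theorem}\label{thm:hard}
For every $\Gamma\in\GapP$, there is a polynomial-time algorithm that takes an input $x$ and produces an integer $N$ and a composition $\beta\vDash N^2$ with
\[a_{(N^N),\beta}=\Gamma(x).\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:circuit}, \ref{lem:network}, and \ref{lem:equalities}, we can compute a nonnegative vector $f\in\Z^{k-1}$, of polynomial size in unary, with $P(f)=\Gamma(x)$. Let $N$ be the least even integer with $N\ge k+\max_if_i$, and put $\tilde f=(0^{N-k},f)\in\Z^{N-1}$. Then $P(\tilde f)=P(f)$ by \eqref{eq:concat}. Moreover $\tilde f_i\le i$ for all $i$, which is condition \eqref{eq:room} for $\alpha=(N^N)$. Since $N^2$ is even, Proposition \ref{prop:embed} supplies the required $\beta$.
\end{proof}

\begin{corollary}\label{cor:noformula}
Deciding whether $a_{\alpha,\beta}=0$ is $\mathsf{C_{=}P}$-complete, and deciding whether $a_{\alpha,\beta}>0$ is $\mathsf{PP}$-complete. If the numbers $a_{\alpha,\beta}$ have a cancellation-free formula, then the polynomial hierarchy collapses to its second level. All three statements remain true when $\alpha$ is restricted to squares.
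\end{corollary}

\begin{proof}
The first two statements follow from Lemma \ref{lem:signed} and Theorem \ref{thm:hard}. If $|a_{(N^N),\beta}|$ is in $\SP$, then its zero set is in $\mathsf{coNP}$, and so $\mathsf{C_{=}P}\subseteq\mathsf{coNP}$. The polynomial hierarchy is contained in $\mathsf{NP}^{\mathsf{C_{=}P}}$ by a theorem of Tarui; see \cite[Section 3.1]{IPP}. It is therefore contained in $\mathsf{NP}^{\mathsf{NP}}$.
\end{proof}

\begin{remark}
Since $a_{\alpha,\beta}$ is also the coefficient of $\imm^*_\alpha$ in $S(\imm^*_\beta)$, the same conclusions hold for the dual immaculate basis. The square is not special either. The vector $\tilde f$ satisfies \eqref{eq:room} for every composition $\alpha$ with $N$ parts, each at least $N$. For each such $\alpha$, we obtain a composition $\beta$ with $a_{\alpha,\beta}=(-1)^{|\alpha|}\Gamma(x)$.
\end{remark}

\subsection{Shapes with a small Durfee square}

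The obstruction above needs many long rows, as the following result shows.

\begin{theorem}\label{thm:durfee}
If $\lambda\vdash n$ has a Durfee square of side $d$, then $a_{\lambda,\beta}$ can be computed in time $n^{O(d)}$ for every $\beta\vDash n$.
\end{theorem}

\begin{proof}
Let $k=\ell(\lambda)$ and $l=\ell(\beta)$. Let $G_{j,m}\in\Z[z_1,\ldots,z_m]$ be the content generating function of chains of shape $(\beta_j,\ldots,\beta_l)$ in $[m]$. Thus $G_{l+1,m}=1$, and $G_{j,0}=0$ for $j\le l$. Sorting chains by the number $r$ of sets with maximum $m$ gives
\begin{equation}\label{eq:Grec}
G_{j,m}=\sum_{r=0}^{l+1-j}z_m^r\,G_{j+r,m-1}\prod_{t=j}^{j+r-1}e_{\beta_t-1}(z_1,\ldots,z_{m-1}).
\end{equation}
For a set of integers $Y=\{y_1<\cdots<y_m\}$ with $m\le k$, and $p\in\Z[z_1,\ldots,z_m]$, define
\[\Phi_Y(p)=\sum_{\sigma\in S_m}\sgn(\sigma)\Big[\prod_{i=1}^mz_i^{\lambda_i-i+y_{\sigma(i)}}\Big]p,\]
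where the brackets denote coefficient extraction. By Lemma \ref{lem:signed}, $a_{\lambda,\beta}=(-1)^n\Phi_{[k]}(G_{1,k})$. These functionals obey three rules.
\begin{enumerate}
\item If $p$ does not involve $z_m$, then $\Phi_Y(z_m^rp)=(-1)^{m-t}\Phi_{Y\setminus\{y_t\}}(p)$ when $y_t=r+m-\lambda_m$. If there is no such $t$, then $\Phi_Y(z_m^rp)=0$.
\item $\Phi_Y(e_b(z_1,\ldots,z_m)\,p)=\sum_{Y'}\Phi_{Y'}(p)$, summed over the $m$-element sets $Y'$ obtained by lowering $b$ elements of $Y$ by one.
\item $\Phi_Y=0$ unless $y_i\ge i-\lambda_i$ for all $i$.
\end{enumerate}
The first is immediate. The second holds because $e_b$ is symmetric and the terms in which two elements collide cancel. For the third, given $i$ and $\sigma$, some $t\ge i$ has $\sigma(t)\le i$, and the exponent of $z_t$ is then at most $\lambda_i-i+y_i$.

Call $Y$ \emph{low} if its elements are at most $k$ and $y_i\le i$ for all $i\le m-d$. The set $[k]$ is low, and rule (2) preserves this property. So does rule (1). Indeed, if $m>d$, then $\lambda_m\le d$, so the deleted element satisfies $y_t\ge m-d$ and hence $t\ge m-d$; if $m\le d$, there is nothing to check.

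Suppose that $Y$ is low and satisfies the inequalities in (3). For $d<i\le m-d$, the differences $y_i-i$ lie in $[-d,0]$ and weakly increase. The remaining elements, at most $2d$ in number, lie in $[-n,n]$. So there are only $n^{O(d)}$ such sets. Using \eqref{eq:Grec} and the three rules, we compute $\Phi_Y(G_{j,m})$ for all of them and all $j$, in order of increasing $m$. This takes polynomially many operations on matrices of size $n^{O(d)}$, whose entries have polynomially many digits.
\end{proof}

\section{Lyndon--Schur functions in QSym and NSym}\label{sec:basis}

A nonempty composition is \emph{Lyndon} if it is lexicographically strictly smaller than each of its nontrivial cyclic shifts. Let $\W$ be the set of Lyndon compositions whose parts have greatest common divisor $1$. Every Lyndon composition is uniquely of the form $kw=(kw_1,kw_2,\ldots)$ with $k\ge1$ and $w\in\W$. By the Chen--Fox--Lyndon theorem \cite{CFL}, every composition $\alpha$ is uniquely the concatenation of a weakly decreasing sequence of Lyndon compositions.

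Let $\alpha^w$ be the partition with one part $k$ for each factor $kw$ of $\alpha$. Then $\alpha\mapsto(\alpha^w)_{w\in\W}$ is a bijection from compositions to finitely supported families of partitions, and $|\alpha|=\sum_w|w|\,|\alpha^w|$. The composition $\alpha$ is a partition exactly when $\alpha^w$ is empty for all $w\ne(1)$, and in that case $\alpha^{(1)}=\alpha$. We write $\alpha\cup\beta$ for the composition whose Lyndon factors are those of $\alpha$ together with those of $\beta$.

\begin{example}
The composition $\alpha=(3,2,4,1,2,1)$ has the factors $(3)$, $(2,4)$, $(1,2)$, and $(1)$. Thus $\alpha^{(1)}=(3,1)$ and $\alpha^{(1,2)}=(2,1)$.
\end{example}

\subsection{The construction}

For $f\in\QSym$, put $p_k[f]=f(x_1^k,x_2^k,\ldots)$, and extend $g\mapsto g[f]$ to an algebra map $\Sym\to\QSym$. We define plethysm on tensor products in the same way, with $p_k$ acting on every factor. Since $p_k[M_\alpha]=M_{k\alpha}$, the coproduct commutes with each $p_k$, and therefore
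\begin{equation}\label{eq:Deltapleth}
\Delta(g[f])=g[\Delta f].
\end{equation}

We use the following three known results.
\begin{enumerate}
\item[(P1)] The elements $e_k[M_w]$, for $k\ge1$ and $w\in\W$, freely generate $\QSym_\Z$ as a commutative ring \cite{Haz}.
\item[(P2)] Each $s_\lambda[F_\alpha]$ is a nonnegative integer combination of fundamental quasisymmetric functions \cite{MR}.
\item[(P3)] A tensor product of copies of $\Sym_\Z$ is closed under the operations $s_\lambda[\,\cdot\,]$. The nonnegative integer combinations of tensor products of Schur functions are closed under these operations and under multiplication, because they are the characters of polynomial representations of products of general linear groups \cite[Chapter I, Section 8 and Appendix A]{Mac}.
\end{enumerate}

Let $\mathcal{Q}_n$ be the subring of $\QSym_\Z$ generated by the $e_k[M_u]$ with $u\in\W$ and $|u|<n$. By (P1), it contains every element of $\QSym_\Z$ of degree less than $n$. Say that a composition $\gamma$ is \emph{$n$-small} if $\gamma^u$ is empty whenever $|u|\ge n$. All compositions of size less than $n$ are $n$-small, and so are their unions.

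\begin{lemma}\label{lem:change}
Fix $n\ge1$. For each $u\in\W$ with $|u|<n$, let $Z_u$ be homogeneous of degree $|u|$, with $Z_u-M_u\in\mathcal{Q}_{|u|}$. Then the products $\prod_us_{\gamma^u}[Z_u]$, over all $n$-small $\gamma$, form a $\Z$-basis of $\mathcal{Q}_n$.
\end{lemma}

\begin{proof}
Let $\Lambda_n$ be the tensor product of one copy of $\Sym_\Z$ for each $u\in\W$ with $|u|<n$, where degrees in the $u$th copy are multiplied by $|u|$. Let $\varphi_Z\colon\Lambda_n\to\QSym$ be the ring map that sends $g$ in the $u$th copy to $g[Z_u]$, and define $\varphi_M$ likewise. Both maps are graded and commute with plethysm. By (P1), $\varphi_M$ is an isomorphism onto $\mathcal{Q}_n$.

By (P3), the image of $\varphi_Z$ is the smallest subring that contains these $Z_u$ and is closed under all $s_\lambda[\,\cdot\,]$. The same holds for $\varphi_M$ and the $M_u$. By induction on $n$, both images contain $\mathcal{Q}_{n-1}$, and hence every difference $Z_u-M_u$. So the images are equal. In each degree, $\varphi_Z$ is then a surjection between free abelian groups of the same finite rank, and thus an isomorphism.
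\end{proof}

\begin{definition}\label{def:basis}
We define elements $Z_w$ for $w\in\W$, and the \emph{dual Lyndon--Schur functions}
\[\B^*_\gamma=\prod_{w\in\W}s_{\gamma^w}[Z_w],\]
by recursion on $|w|$. Set $Z_{(1)}=M_{(1)}$. For $w\in\W$ of size $n\ge2$, put
\[Y_w=M_w+\sum_{\substack{\ell(w)<j\le n\\ j-\ell(w)\text{ odd}}}s_{(n-j+1,1^{j-1})},\]
and expand
\[\Delta Y_w=Y_w\otimes1+1\otimes Y_w+\sum_{\alpha,\beta\ne\varnothing}y^w_{\alpha,\beta}\,\B^*_\alpha\otimes\B^*_\beta.\]
Then set
\[Z_w=Y_w+\sum_{\alpha,\beta\ne\varnothing}\max(0,-y^w_{\alpha,\beta})\,\B^*_{\alpha\cup\beta}.\]
\end{definition}

To see that this is well defined, suppose that the $Z_u$ with $|u|<n$ have been constructed and satisfy the hypothesis of Lemma \ref{lem:change}. Then the integers $y^w_{\alpha,\beta}$ exist and are unique. The hooks in $Y_w$ and the compositions $\alpha\cup\beta$ that occur are $n$-small and have size $n$. So $Z_w$ is homogeneous of degree $n$, and $Z_w-M_w\in\mathcal{Q}_n$, which allows the recursion to continue.

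\begin{example}
No correction is needed up to degree $4$, and we find
\[\B^*_{12}=F_{12},\qquad\B^*_{112}=F_{112},\qquad\B^*_{13}=F_{13}+F_{211}+F_{1111},\qquad\B^*_{121}=s_1F_{12}.\]
The other basis elements in these degrees are the Schur functions. For $w=(1,2,2)$, we have $Y_w=M_{122}+s_{2111}$, and the nontrivial part of $\Delta M_{122}$ is
\[s_1\otimes(s_{22}-s_{211}+s_{1111})+(\B^*_{12}-s_{111})\otimes(s_2-s_{11}).\]
After adding $\Delta s_{2111}$, the only negative term left is $-\B^*_{12}\otimes s_{11}$. Therefore
\[\B^*_{122}=M_{122}+s_{2111}+s_{11}F_{12}.\]
\end{example}

\subsection{Positivity}

\begin{theorem}\label{thm:basis}
The dual Lyndon--Schur functions $\B^*_\alpha$ form a $\Z$-basis of $\QSym_\Z$ with the following properties.
\begin{enumerate}
\item $\B^*_\lambda=s_\lambda$ for every partition $\lambda$.
\item $\B^*_\alpha\B^*_\beta=\sum_\gamma\big(\prod_{w\in\W}c^{\gamma^w}_{\alpha^w,\beta^w}\big)\B^*_\gamma$.
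\item $\Delta\B^*_\gamma=\sum_{\alpha,\beta}d^\gamma_{\alpha,\beta}\,\B^*_\alpha\otimes\B^*_\beta$ for integers $d^\gamma_{\alpha,\beta}\ge\prod_{w\in\W}c^{\gamma^w}_{\alpha^w,\beta^w}\ge0$.
\item Every plethysm $s_\lambda[\B^*_\alpha]$ expands positively in this basis.
\item Every $\B^*_\alpha$ expands positively in the fundamental basis.
\end{enumerate}
\end{theorem}

\begin{proof}
The $\B^*_\alpha$ form a basis by Lemma \ref{lem:change}. Property (1) holds because $s_\lambda[M_{(1)}]=s_\lambda$, and (2) is the Littlewood--Richardson rule applied to each factor.

Call an element of $\QSym$, or of $\QSym\otimes\QSym$, \emph{positive} if it is a nonnegative integer combination of the $\B^*_\alpha$, or of the $\B^*_\alpha\otimes\B^*_\beta$. The maps $\varphi_Z$ and $\varphi_Z\otimes\varphi_Z$ commute with plethysm. So (P3) shows that positive elements are closed under products and under every $s_\lambda[\,\cdot\,]$. In particular, (4) holds.

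For (3), write $\Delta Z_w=A_w+T_w$, where $A_w=Z_w\otimes1+1\otimes Z_w$. We show by induction that every $T_w$ is positive, starting from $T_{(1)}=0$. Suppose that $T_u$ is positive whenever $|u|<n$. For such $u$, equation \eqref{eq:Deltapleth} gives
\[\Delta(s_\lambda[Z_u])=s_\lambda[A_u+T_u]=s_\lambda[A_u]+\sum_{\mu\ne\varnothing}s_{\lambda/\mu}[A_u]\,s_\mu[T_u].\]
The last sum is positive, and $s_\lambda[A_u]=\sum_{\mu,\nu}c^\lambda_{\mu,\nu}\,s_\mu[Z_u]\otimes s_\nu[Z_u]$. Multiplying over $u$ proves (3) for every $n$-small $\gamma$.

Now $c^{\mu\cup\nu}_{\mu,\nu}=1$ for any partitions $\mu$ and $\nu$. Thus, for nonempty $\alpha$ and $\beta$ with $|\alpha|+|\beta|=n$, the coproduct of $\B^*_{\alpha\cup\beta}$ is positive and contains $\B^*_\alpha\otimes\B^*_\beta$ with coefficient at least $1$. If $|w|=n$, the coefficient of $\B^*_\alpha\otimes\B^*_\beta$ in $T_w$ is therefore at least
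\[y^w_{\alpha,\beta}+\max(0,-y^w_{\alpha,\beta})\ge0.\]
This completes the induction. Every composition is $n$-small for large $n$, so (3) follows.

For (5), recall that products of fundamental quasisymmetric functions are fundamental positive. By (P2) and the identity $s_\lambda[f+g]=\sum c^\lambda_{\mu,\nu}s_\mu[f]s_\nu[g]$, the nonnegative integer combinations of the $F_\alpha$ are also closed under every $s_\lambda[\,\cdot\,]$. By induction on $|w|$, it is then enough to show that each $Y_w$ is such a combination. We have
\[M_w=\sum_{\Set(\beta)\supseteq\Set(w)}(-1)^{\ell(\beta)-\ell(w)}F_\beta\qquad\text{and}\qquad s_{(n-j+1,1^{j-1})}=\sum_{\beta\vDash n,\ \ell(\beta)=j}F_\beta.\]
So the hooks in $Y_w$ cancel all negative terms of $M_w$.
\end{proof}

We define the \emph{Lyndon--Schur functions} $\B_\alpha\in\NSym$ by $\langle\B_\alpha,\B^*_\beta\rangle=\delta_{\alpha,\beta}$.

\begin{corollary}
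The Lyndon--Schur functions form a Schur-like basis of $\NSym$ with nonnegative integer structure constants for both the product and the coproduct. We have $\chi(\B_\alpha)=0$ unless $\alpha$ is a partition. The functions $R_\beta$, $H_\beta$, and $E_\beta$ expand positively in this basis, and so do the Pieri products $H_r\B_\alpha$ and $\B_\alpha H_r$.
\end{corollary}

\begin{proof}
The structure constants are those of Theorem \ref{thm:basis}, with the product and coproduct exchanged. The coefficient of $s_\lambda$ in $\chi(\B_\alpha)$ is $\langle\B_\alpha,s_\lambda\rangle=\delta_{\alpha,\lambda}$. The coefficient of $\B_\alpha$ in $R_\beta$ equals the coefficient of $F_\beta$ in $\B^*_\alpha$, which is nonnegative. Finally, $H_\beta$ and $E_\beta$ are sums of ribbons, and products of positive elements are positive.
\end{proof}

\begin{example}
In $\QSym$, the identity $s_1^2=s_2+s_{11}$ gives $\B^*_{12}\B^*_{12}=\B^*_{24}+\B^*_{1212}$. In $\NSym$, we have $\B_1=H_1$ and $\B_2=H_2$, with
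\[\B_2\B_1=\B_3+\B_{21}\qquad\text{and}\qquad\B_1\B_2=\B_3+\B_{21}+\B_{12}.\]
\end{example}

\section{Properties that cannot be lifted}\label{sec:nogo}

The \emph{internal product} $*$ makes $\NSym_n$ an associative algebra with identity $H_n$, anti-isomorphic to the descent algebra of $S_n$ \cite{GKLLRT}. By Solomon's theorems \cite{Sol}, the map $\chi$ carries $*$ to the Kronecker product, and its kernel in $\NSym_n$ is a nilpotent ideal. Solomon's Mackey formula gives $H_{(1^n)}*H_\beta=\frac{n!}{\beta_1!\beta_2!\cdots}H_{(1^n)}$, and so
\begin{equation}\label{eq:regular}
H_{(1^n)}*b=\langle\chi(b),h_1^n\rangle\,H_{(1^n)}\qquad\text{for all }b\in\NSym_n.
\end{equation}

\begin{theorem}\label{thm:nogo}
Consider any homogeneous basis of $\QSym$ that contains the Schur functions.
\begin{enumerate}
\item For every even $n\ge4$, the matrix of $(-1)^nS$ on $\QSym_n$ has a negative diagonal entry.
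\item For every $n\ge3$, the dual basis of $\NSym_n$ has a negative structure constant for the internal product.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), note that $n/2$ lies in exactly one of $\Set(\alpha)$ and $\Set(\alpha^t)$ for each $\alpha\vDash n$. By \eqref{eq:SF}, the map $(-1)^nS$ has trace zero on $\QSym_n$. Since $n\ne2$, there is a self-conjugate partition $\lambda\vdash n$, and the diagonal entry at $s_\lambda$ is $1$. Some other diagonal entry must be negative.

For (2), suppose that all structure constants are nonnegative. Let $b_\lambda$ be the dual basis element corresponding to $s_\lambda$, so that $\chi(b_\lambda)=s_\lambda$. The other dual basis elements of degree $n$ span the kernel $K$ of $\chi$ in $\NSym_n$, and $K\ne0$ because $n\ge3$. Choose the largest $r$ with $K^{*r}\ne0$. Some product of $r$ basis elements of $K$ is nonzero; let $b\in K$ be a basis element that occurs in it. Left multiplication by any basis element of $K$ annihilates this product. No cancellation is possible, so $K*b=0$.

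Hence $b'*b$ depends only on $\chi(b')$, for $b'\in\NSym_n$. We have $\chi(H_{(1^n)})=\sum_\lambda f^\lambda s_\lambda$, where $f^\lambda>0$ counts standard Young tableaux. By \eqref{eq:regular},
\[0=H_{(1^n)}*b=\sum_{\lambda\vdash n}f^\lambda\,b_\lambda*b.\]
Every summand has nonnegative coefficients, and the summand for $\lambda=(n)$ is $H_n*b=b\ne0$. This is a contradiction.
\end{proof}

We end with two questions that our arguments leave open. The basis $\B^*_\alpha$ is defined recursively, and it is not triangular with respect to the monomial basis in lexicographic order; for instance, $M_{22}$ occurs in $\B^*_{121}$. We do not know whether a unitriangular basis can contain the Schur functions and have a positive product and coproduct. Also, some families of partitions, such as the staircases, are covered by neither Theorem \ref{thm:hard} nor Theorem \ref{thm:durfee}. It would be interesting to know whether a polynomially growing Durfee square always rules out a cancellation-free antipode formula.

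\end{document}
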